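# A short proof that a smooth quadric has only one additive action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharoyko proved that, up to isomorphism, the vector group $\mathbb G_a^n$ has exactly one action with an open orbit on a nondegenerate quadric in $\mathbb P^{n+1}$. We give a short proof that uses neither Lie algebras nor local algebras. Stereographic projection from a fixed point turns the action into an action by Euclidean motions. Commutativity then forces the orbit map to commute with doubling. The orbit map is therefore linear, and the motions are translations.

## 1. The theorem and its known proofs

Let $K$ be an algebraically closed field of characteristic zero, let $n\ge1$, and let $G=\mathbb G_a^n=(K^n,+)$. On $K^n$ write $y\cdot y'=\sum y_iy_i'$ and $y^2=y\cdot y$. All topological terms refer to the Zariski topology.

Write vectors of $K^{n+2}$ as $(x,y,z)\in K\times K^n\times K$. The linear maps
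$$\tau_a(x,y,z)=\bigl(x,\ y+xa,\ z+a\cdot y+\tfrac12xa^2\bigr),\qquad a\in G,$$
satisfy $\tau_a\tau_c=\tau_{a+c}$ and preserve $y^2-2xz$. They define the *standard action* of $G$ on the nondegenerate quadric
$$Q_n=\{y^2=2xz\}\subset\mathbb P^{n+1}.$$
On the dense chart
$$Q_n^\circ=\{[1:y:\tfrac12y^2]\}\cong K^n,$$
the map $\tau_a$ is the translation $y\mapsto y+a$. So an action with an open orbit exists. The content of Sharoyko's theorem is uniqueness.

**Theorem** (Sharoyko [Sh, Theorem 4]). *Let $\rho\colon G\to \mathrm{PGL}_{n+2}(K)$ be a homomorphism of algebraic groups, and let $0\ne v\in K^{n+2}$. Suppose that the closure $Q$ of the orbit of $[v]$ is a nondegenerate quadric in $\mathbb P^{n+1}$. Then there are linear coordinates on $K^{n+2}$ and an automorphism $L\in\mathrm{GL}_n(K)$ of $G$ such that*
$$Q=Q_n,\qquad v=(1,0,0),\qquad \rho(a)=[\tau_{La}]\quad\text{for all }a\in G.$$

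### Earlier proofs

The theorem answers a question of Hassett and Tschinkel [HT]. The proofs known to me are of two kinds.

*Proofs through local algebras.* Sharoyko uses the Hassett–Tschinkel correspondence to replace the action by a local algebra of dimension $n+2$ with an invariant bilinear form. She then classifies these algebras. There are two simpler versions of this argument.

- Arzhantsev and Popovskiy [AP, §4] make the same passage to local algebras. They prove a four-part lemma on the invariant form, and then determine its Gram matrix and the multiplication table.
- Arzhantsev and Zaitseva [AZ, Theorem 2.25] give a quick deduction from a structure theory, developed beforehand, of the local algebras attached to hypersurfaces.

The classification of all commutative group actions on $Q_n$ with an open orbit [BGT] quotes Sharoyko's theorem for the case of $\mathbb G_a^n$.

*Proofs of more general theorems.* Fu and Hwang [FH] treat a class of Fano manifolds that includes $Q_n$ for $n\geq3$. They use varieties of minimal rational tangents and the Cartan–Fubini type extension theorem of Hwang and Mok. Devyatov [D] treats flag varieties, using nilpotent multiplications on representations of semisimple Lie algebras.

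### What is new

The contribution is the proof in §2. To my knowledge, this reduction of Sharoyko's theorem to Euclidean motions, finished by a doubling argument, has not appeared before.

The proof removes both halves of the local-algebra approach: no correspondence is set up and no algebra is classified. Its only real computation is to read off the linear term of one quadratic polynomial, and it treats all $n\ge1$ at once. Beyond linear algebra and basic facts about polynomials, it uses one textbook result.

> **Borel's fixed point theorem** [B, Theorem 10.4]. A connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point.

Two ingredients are classical. The first is stereographic projection. The second is the identity $Ab=b$ below. It goes back to Wolf's study of isometries that commute with a transitive group [W]; see [BG, Lemmas 2.1 and 2.3]. Both ingredients are derived here.

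## 2. Proof of the theorem

### Step 1. The group acts by Euclidean motions

Let $q$ be a quadratic form defining $Q$, and let $B$ be the symmetric bilinear form with $B(u,u)=q(u)$. By Borel's theorem, $G$ fixes a point $[e]\in Q$.

Let $g_a$ be the unique matrix representing $\rho(a)$ with $g_ae=e$. Its entries are regular functions of $a$, that is, polynomials. Since $g_a$ preserves $Q$, we have $q\circ g_a=\chi(a)q$. The polynomial $\chi$ has no zeros and $\chi(0)=1$, so $\chi=1$. Thus $g_a$ preserves $q$, and hence also the linear form $B(\,\cdot\,,e)$.

It follows that $B(v,e)\neq0$. Otherwise the orbit of $[v]$, and with it $Q$, would lie in the hyperplane $e^\perp$. Scale $e$ so that $B(v,e)=-1$. The vectors $v$ and $e$ are isotropic and span a nondegenerate plane. Take the basis consisting of $v$, an orthonormal basis of $\langle v,e\rangle^\perp$, and $e$. In the corresponding coordinates,
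$$q=y^2-2xz,\qquad v=(1,0,0),\qquad e=(0,0,1).$$

Since $g_a$ fixes $e$ and preserves $x=-B(\,\cdot\,,e)$, it has the form
$$g_a(x,y,z)=(x,\ A_ay+xb_a,\ \ldots),$$
where $A_a$ and $b_a$ are polynomial in $a$. Putting $x=0$ in $q\circ g_a=q$ shows that the matrix $A_a$ is orthogonal. So $G$ acts on the chart $Q_n^\circ\cong K^n$ by the motions
$$a*y=A_ay+b_a,$$
and the orbit $G*0=\{b_a : a\in G\}$ is dense in $K^n$.

### Step 2. The motions are translations

Fix $a$, and write $A=A_a$ and $b=b_a$. For a point $y=c*0$ of the dense orbit, commutativity gives
$$a*y-y=c*(a*0)-c*0=A_cb.$$
Since $A_c$ is orthogonal,
$$\bigl((A-I)y+b\bigr)^2=b^2.\tag{1}$$
By density, (1) holds for all $y\in K^n$. Its linear term in $y$ gives $b\cdot(A-I)y=0$ for all $y$. Thus $A^{\mathsf T}b=b$, and so $Ab=b$. Therefore
$$b_{2a}=a*(a*0)=Ab+b=2b_a.\tag{2}$$

Doubling $a$ multiplies the degree $d$ part of the polynomial map $a\mapsto b_a$ by $2^d$. By (2), only $d=1$ occurs, so $b_a=La$ with $L$ linear. The image of $L$ is dense, so $L$ is invertible. Finally, for all $c\in G$,
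$$a*(Lc)=(a+c)*0=Lc+La.$$
Hence $a$ acts on the chart as the translation by $La$.

So $\rho(a)$ and $[\tau_{La}]$ agree on $Q_n^\circ$. This set is irreducible and lies in no hyperplane, while the fixed locus of a projective transformation is a finite union of linear subspaces. Therefore $\rho(a)=[\tau_{La}]$. $\qquad\blacksquare$

## 3. The other formulations

Sharoyko states her result in two further forms. We derive both from the theorem. Nothing in this section is used in §2.

### Actions given only on the quadric

**Corollary 1.** *Up to automorphisms of $G$ and of $Q_n$, the standard action is the only regular action of $G$ on $Q_n$ with an open orbit.*

*Proof.* By the theorem, it suffices to extend such an action to $\mathbb P^{n+1}$. This is the usual preliminary step, as in [AP, §1]. For a connected linear algebraic group with trivial Picard group acting on a normal variety, every line bundle has a linearization [KKLV, §2.4]. Hence $H^0(Q_n,\mathcal O(1))$ is a rational $G$-module, and the morphism given by this complete linear system is equivariant.

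Since $H^i(\mathbb P^{n+1},\mathcal O(-1))=0$ for $i=0,1$, this module is the space of linear forms on $K^{n+2}$. So the morphism is the given embedding $Q_n\subset\mathbb P^{n+1}$. $\qquad\blacksquare$

### The description by local algebras

Let $R$ be a commutative local $K$-algebra of dimension $n+2$ with maximal ideal $\mathfrak m$. Let $U\subset\mathfrak m$ be an $n$-dimensional subspace that generates $R$ as an algebra. The group $U\cong G$ acts on $\mathbb P(R)$, with $s\in U$ acting as multiplication by $\exp s$. Let $X$ be the closure of the orbit of $[1]$.

Suppose that $\mathfrak m^2=K\mu$ is one-dimensional. Then $\mathfrak m^3=0$ by nilpotency, and $R=K\oplus U\oplus K\mu$ by a dimension count. Write $st=\beta(s,t)\mu$ for $s,t\in U$, and put
$$q_0(x+s+z\mu)=\beta(s,s)-2xz.$$
The bilinear form of $q_0$ is the form called $B_0$ in [Sh].

**Corollary 2** ([Sh, Theorem 3]). *The variety $X$ is a nondegenerate quadric if and only if $\dim\mathfrak m^2=1$ and $q_0$ is nondegenerate. In that case $X=\{q_0=0\}$.*

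*Proof.* If $\dim\mathfrak m^2=1$, then $\exp s=1+s+\frac12\beta(s,s)\mu$. So the orbit of $[1]$ is $\{q_0=0,\ x\ne0\}$. Since $\beta\neq0$, the form $q_0$ is irreducible, and $X=\{q_0=0\}$.

It remains to show that $\dim\mathfrak m^2=1$ whenever $X$ is a nondegenerate quadric. Identify $U$ with $K^n$ and apply the theorem with $v=1$. In the resulting coordinates,
$$\exp s=\lambda(s)\,\bigl(1,\ Ls,\ \tfrac12\,Ls\cdot Ls\bigr).$$
The polynomial $\lambda$ has no zeros and $\lambda(0)=1$, so $\lambda=1$. Comparing terms of degrees $2$ and $3$ gives $s^2=(Ls\cdot Ls)\,e$ and $s^3=0$ in $R$, where $e=(0,0,1)$. By polarization, $U^2=Ke$ and $U^3=0$. Since $U$ generates $R$, we get $\mathfrak m^2=Ke$. $\qquad\blacksquare$

### A remark on odd characteristic

The proof in §2 uses no exponentials, and it adapts to algebraically closed fields of odd characteristic. There the theorem holds with $L$ a surjective endomorphism of the algebraic group $G$. One cannot require an automorphism, because $\rho$ may be composed with the Frobenius map.

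Step 1 and the identities (1) and (2) are unchanged. The quadratic term of (1) gives $(A-I)^{\mathsf T}(A-I)=0$, that is, $A+A^{-1}=2I$. Together with $Ab=b$, this gives
$$a*y+(-a)*y=Ay+b+A^{-1}(y-b)=2y.$$
Taking $y=b_c$ and using (2), we get $b_{c+a}+b_{c-a}=b_{2c}$. The pair $(c+a,\,c-a)$ is arbitrary, so $L(a)=b_a$ is a homomorphism. Its image is closed and dense, so it is surjective. The proof then ends as before.
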